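\documentclass[preprint,amsmath,amssymb,aps]{revtex4-1}

\begin{document}

\title{Sharp Threshold of Motion and Global Branches of Traveling States in an Active Phase-Field-Crystal Model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The active Phase-Field-Crystal model describes the crystallization of self-propelled particles. Ophaus, Gurevich and Thiele [Phys.\ Rev.\ E \textbf{98}, 022608 (2018)] found that a given resting state starts to drift where the norms of its density and polarization coincide. Here, this local criterion is extended to rigorous global results for the fully nonlinear model. In up to three dimensions, every solution comes to rest if the activity lies below a sharp threshold that is independent of temperature and mean density. For large domains it equals $2C_1\sqrt{D_r}$, where $C_1$ and $C_1D_r$ are the diffusion constant and the relaxation rate of the polarization. Above a second explicit activity, all resting patterns are unstable. In one dimension, we prove that a branch of traveling crystals starts at a drift bifurcation and attains every velocity. For small $C_1$ the same holds near every nondegenerate passive localized state. In two dimensions, in contrast, traveling crystallites can only reach high activities by growing.
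\end{abstract}

\maketitle

\section{Introduction}

Self-propelled particles such as swimming bacteria and catalytic colloids consume energy individually, and their ensembles form structures without an equilibrium counterpart \cite{Marchetti,Bechinger}. At sufficient density or attraction they order into crystallites that may stay in place or move as a whole \cite{Palacci,Petroff}. A basic question is how strong the self-propulsion must be for such collective motion to occur.

A minimal continuum description is the active Phase-Field-Crystal (aPFC) model of Menzel and L\"owen \cite{ML,MOL}. It couples the conserved density $\psi$ of the Phase-Field-Crystal (PFC) model \cite{Elder} to a polarization $\mathbf P$ of Toner-Tu type \cite{TT}. The coupling strength is the activity $v_0$. At $v_0=0$ the model is a gradient dynamics whose steady states include periodic crystals and snaking branches of localized states \cite{TARG}. At $v_0>0$ the free energy need not decrease, and simulations show resting crystals at low activity and traveling ones at high activity \cite{ML,MOL,CGT}.

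Ophaus, Gurevich and Thiele \cite{OGT} determined the bifurcation structure in one dimension by numerical continuation. With a velocity expansion they showed that the drift bifurcations of a resting state $(\psi_0,\mathbf P_0)$ occur where
\begin{equation}
\|\psi_0\|=\|\mathbf P_0\|. \label{crit}
\end{equation}
The criterion has since been applied to further localized states \cite{Chaos} and in two dimensions \cite{OKGT}. Frohoff-H\"ulsmann \emph{et al.} \cite{FH} extended it to the class of models with a spurious gradient structure.

All these criteria concern the neighborhood of a resting state that has to be computed first. They exclude neither traveling states on disconnected branches nor the oscillating and modulated states that the model is known to possess \cite{Chaos,FH}. They also leave open whether Eq.~(\ref{crit}) is ever met at large amplitude, and where the emerging branch goes. In particular, two central observations of Refs.~\cite{OGT,Chaos} have, to our knowledge, remained numerical: all states start to move at nearly the same activity, and some traveling states persist to arbitrarily high activity.

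The purpose of this work is to answer these questions for the fully nonlinear model. With the notation of section~\ref{sec:model}, we prove the following.

(i) In a periodic box $\Omega$ of dimension $d\le3$, every solution converges to a resting state if
\begin{equation}
v_0<v_\Omega:=\min_{\mathbf k\neq0}\frac{C_1(k^2+D_r)}{|k|}, \label{vO}
\end{equation}
whatever the temperature and mean density. The minimum is taken over the wave vectors of the box. For every $v_0>v_\Omega$ there are temperatures at which traveling states exist. One has $v_\Omega\ge2C_1\sqrt{D_r}$, and this value is approached in large boxes.

(ii) Every resting state with $\|\mathbf P_0\|>\|\psi_0\|$ is linearly unstable. Above an explicit activity $v_+$, independent of the box, this applies to all nonuniform resting states. If the liquid is unstable as well, generic solutions do not converge to a resting state.

(iii) Let $d=1$, let the liquid be unstable to an oscillatory mode at high activity, and exclude a discrete set of resonant temperatures. Then a connected set of traveling crystals starts at a drift bifurcation and attains every velocity and every higher activity.

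(iv) Let $d=1$ and let $C_1$ be small. Then traveling states of every velocity exist near any given nondegenerate passive localized state, also on the infinite line. On the plane, no family of traveling localized states of bounded norm reaches arbitrarily high activity.

Several of the ideas have precedents. The functional behind (i) adapts a construction of Chen, Jimbo and Morita for FitzHugh-Nagumo systems \cite{CJM}. The first statement of (ii) is the counterpart of Yanagida's instability criterion for pulses in skew-gradient systems \cite{Yanagida}. The proof of (iii) is a continuation argument of Leray-Schauder and Rabinowitz type \cite{Rabinowitz}, based on Rybicki's degree \cite{Rybicki}. What makes it work here is that Eq.~(\ref{crit}) can be used to eliminate the activity, after which the velocity becomes a homotopy parameter on the compact interval $[0,\infty]$.

The paper proceeds as follows. Section~\ref{sec:model} introduces the model and the mathematical tools. Section~\ref{sec:liquid} treats the liquid state and shows that $v_\Omega$ cannot be improved. Sections~\ref{sec:crystal} and~\ref{sec:local} prove (iii) and (iv), respectively. Section~\ref{sec:onset} analyzes the onset of motion and completes (i) and (ii), and section~\ref{sec:concl} concludes.

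\section{The model}\label{sec:model}

\subsection{Governing equations}

Let $\psi$ be the zero-mean deviation from the mean density $\bar\psi$ in a periodic box $\Omega$ of dimension $d\le3$. As in Ref.~\cite{OGT}, the polarization energy is quadratic ($C_2=0$ in the notation used there), so that
\begin{align}
\partial_t\psi&=\nabla^2\mu(\psi)-v_0\nabla\cdot\mathbf P,\label{eqpsi}\\
\partial_t\mathbf P&=-A\mathbf P-v_0\nabla\psi,\qquad A=C_1(D_r-\nabla^2),\label{eqP}
\end{align}
with $C_1,D_r>0$ and $v_0\ge0$. The chemical potential $\mu(\psi)$ is the zero-mean part of $[\epsilon+(1+\nabla^2)^2]\psi+(\bar\psi+\psi)^3$, where $\epsilon$ encodes temperature. It is the variation of
\begin{equation}
\mathcal F[\psi]=\tfrac12\langle\psi|[\epsilon+(1+\nabla^2)^2]\psi\rangle+\tfrac14\|(\bar\psi+\psi)^2\|^2 .
\end{equation}
Here $\langle f|g\rangle$ is the spatial average of $fg$. Thus $\|\psi\|^2=\sum_k|\psi_k|^2$, where the sum runs over the nonzero wave vectors of the box. We write $\|\psi\|_{-1}^2=\sum_k|\psi_k|^2/k^2$ and
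\begin{equation}
a_k=C_1(D_r+k^2),\qquad u_k=a_k/|k|,
\end{equation}
so that $v_\Omega=\min_k u_k$. The symbol $K$ denotes positive constants that may change from line to line. By reference parameters we mean those of Ref.~\cite{OGT}, namely $\epsilon=-1.5$, $C_1=0.1$ and $D_r=0.5$.

We decompose $\mathbf P=\nabla\phi+\mathbf P_\perp$, where $\phi$ has zero mean and $\nabla\cdot\mathbf P_\perp=0$. The part $\mathbf P_\perp$ obeys $\partial_t\mathbf P_\perp=-A\mathbf P_\perp$ and decays exponentially. The remaining equations are
\begin{equation}
\partial_t\psi=\nabla^2(\mu-v_0\phi),\qquad \partial_t\phi=-A\phi-v_0\psi .\label{eqphi}
\end{equation}

\subsection{Steady and stationary states}

For a resting state, $\phi=-v_0A^{-1}\psi$ and $\mu+v_0^2A^{-1}\psi=0$. Resting states are therefore the critical points of
\begin{equation}
\mathcal F_{\rm eff}[\psi]=\mathcal F[\psi]+\tfrac12v_0^2\langle\psi|A^{-1}\psi\rangle .
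\end{equation}
For one-dimensional states moving with velocity $c$ we set $\partial_t=c\,\partial_x$. This gives $P_k=-iv_0k\psi_k/(a_k+ick)$ and
\begin{equation}
\mu(\psi)+S\psi=0,\label{stat}
\end{equation}
where $S$ multiplies the $k$th Fourier coefficient by
\begin{equation}
S_k=\frac{ic}{k}+\frac{v_0^2}{a_k+ick}
=\frac{\beta+ica_k/k}{a_k+ick}
=E_k+\frac{ic}{k}(1-\rho_k).\label{S}
\end{equation}
We have introduced
\begin{equation}
\beta=v_0^2-c^2,\qquad \rho_k=\frac{v_0^2}{u_k^2+c^2},\qquad E_k=\frac{\rho_ka_k}{k^2}\ge0 ,
\end{equation}
and $|P_k|^2=\rho_k|\psi_k|^2$. For $c=0$ these formulas hold in any dimension. The second form of $S_k$ shows that
\begin{equation}
|S_k|\le\frac{|\beta|}{a_k}+\frac{a_k}{k^2}\label{Sbound}
\end{equation}
uniformly in $c$, and that $S_k\to a_k/k^2$ as $c\to\infty$ at bounded $\beta$.

Three scalar products will be used repeatedly. First, for any smooth $\psi$,
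\begin{equation}
\langle\partial_x\psi|\mu+S\psi\rangle=c\sum_k(1-\rho_k)|\psi_k|^2 ,\label{idx}
\end{equation}
because $\mathcal F$ is invariant under translations. Hence all traveling states satisfy
\begin{equation}
\sum_k(1-\rho_k)|\psi_k|^2=0.\label{norm}
\end{equation}
This is the equality of norms noted for these states in Ref.~\cite{OGT}, and at $c=0$ it is Eq.~(\ref{crit}). Second, with $r=\epsilon+\frac34\bar\psi^2$,
\begin{equation}
\langle\psi|\mu+S\psi\rangle=\sum_k\left[r+(1-k^2)^2+E_k\right]|\psi_k|^2+\left\|\psi\left(\psi+\tfrac32\bar\psi\right)\right\|^2 .\label{idpsi}
\end{equation}
Third, we multiply Eq.~(\ref{stat}) by $A\psi$. The cubic term contributes a nonnegative amount, since it is an increasing function of $\psi$. Therefore
\begin{equation*}
\sum_k a_k\left[\epsilon+(1-k^2)^2+E_k\right]|\psi_k|^2\le0 .
\end{equation*}
On the other hand, $v_0^2=\rho_k(u_k^2+c^2)$ and Eq.~(\ref{norm}) give
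\begin{equation*}
\beta\|\psi\|^2=\sum_k\rho_ku_k^2|\psi_k|^2=\sum_ka_kE_k|\psi_k|^2 .
\end{equation*}
Consequently, every nonzero solution of Eqs.~(\ref{stat}) and (\ref{norm}) obeys
\begin{equation}
v_\Omega^2\le v_0^2-c^2\le\bar\beta:=\max_{z\ge0}\,C_1(D_r+z)\left[-\epsilon-(1-z)^2\right].\label{speed}
\end{equation}

\subsection{Analytical approach}\label{sec:tools}

We rely on three established tools.

\emph{Parabolic equations.} Let $\mathcal M$ be positive and self-adjoint with compact inverse on a Hilbert space $Z$, let $Y$ be its form domain, and let $f:Y\to Z$ be a continuous polynomial. Then $\dot U+\mathcal MU=f(U)$ generates a local $C^1$ semiflow on $Y$. Solutions exist as long as they stay bounded in $Y$, and bounded orbits are precompact \cite{Henry}. Further, if $B(t):Y\to Z$ is uniformly bounded, a nonzero solution of $\dot h+\mathcal Mh=B(t)h$ cannot vanish at a later time (backward uniqueness, Ref.~\cite{Temam}, Chap.~III.6).

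Equations~(\ref{eqpsi}) and (\ref{eqP}) have this form with $U=(\psi,\mathbf P)$,
\begin{equation*}
Z=H^{-1}\times L^2,\quad Y=H^2\times H^1,\quad \mathcal M={\rm diag}\left(-\nabla^2[1+(1+\nabla^2)^2],\,A\right),
\end{equation*}
and zero mean in the first component. This uses that $H^2$ is an algebra for $d\le3$. Solutions are smooth for $t>0$ and satisfy
\begin{equation*}
\frac{d\mathcal F}{dt}\le\frac{v_0^2}4\|\mathbf P\|^2,\qquad \frac{d\|\mathbf P\|^2}{dt}\le v_0\left(\|\mathbf P\|^2+\|\nabla\psi\|^2\right).
\end{equation*}
Since $\|\psi\|_{H^2}^2\le K(\mathcal F+K)$, Gronwall's lemma bounds $\psi$ in $H^2$ on finite time intervals. The linear Eq.~(\ref{eqP}) then bounds $\mathbf P$ in $H^1$. All solutions are therefore global.

\emph{\L ojasiewicz-Simon inequality} \cite{Simon,FM}. Let $\mathcal G$ be an analytic functional on a Hilbert space $X$, and let $\psi_*$ be a critical point at which the Hessian $X\to X^*$ is Fredholm of index zero. Then there is $\theta\in(0,\frac12]$ such that, near $\psi_*$,
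\begin{equation}
|\mathcal G[\psi]-\mathcal G[\psi_*]|^{1-\theta}\le K\|\mathcal G'[\psi]\|_{X^*}.\label{LS}
\end{equation}

\emph{Degree of orthogonal maps} \cite{Rybicki,IV}. Let $X_N$ be the space of real trigonometric polynomials with harmonics $n=1,\dots,N$. A continuous map $G:X_N\to X_N$ is called orthogonal if it commutes with translations and $\langle\partial_x\psi|G(\psi)\rangle=0$. Let $\mathcal O$ be an open, bounded, translation-invariant set with no zero of $G$ on its boundary. Then integers $d_n(G,\mathcal O)$ are defined that have the following properties.
\begin{itemize}
\item They vanish if $G$ has no zero in $\mathcal O$.
\item They are additive over disjoint invariant open subsets that together contain all zeros.
\item They are constant along homotopies of orthogonal maps without zeros on the boundary.
\item If $G$ multiplies the $n$th harmonic by a real number $\gamma_n\ne0$ and $\mathcal O$ is a ball about zero, then $|d_n|=1$ for $\gamma_n<0$ and $d_n=0$ for $\gamma_n>0$ (see also Ref.~\cite{BG}, Sec.~3).
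\end{itemize}

\section{Liquid state and its linear stability}\label{sec:liquid}

Perturbations $(\psi_k,\phi_k)$ of the liquid state $\psi=\phi=0$ evolve with the matrix
\begin{equation}
\begin{pmatrix}-k^2s_k&v_0k^2\\-v_0&-a_k\end{pmatrix},\qquad s_k=\epsilon+3\bar\psi^2+(1-k^2)^2 .
\end{equation}
Its trace is $k^2\sigma_k$ with
\begin{equation}
\sigma_k=-s_k-a_k/k^2 .
\end{equation}
If $\sigma_k>0$ for some $k$, the liquid is unstable at all activities, and this mode is oscillatory at high activity \cite{OGT,CGT}.

Next we construct traveling stripes at any prescribed $v_0>v_\Omega$ and any $\bar\psi$. Let $\mathbf q$ be a longest wave vector of the box with $u_q=v_\Omega$, and let $x$ be the coordinate along $\mathbf q$. Set $c_0=(v_0^2-u_q^2)^{1/2}>0$ and choose $\epsilon_0$ such that $\sigma_q=0$. At $(\epsilon_0,c_0)$ we have $\rho_q=1$ and thus $s_q+S_q=0$. For $n\ge2$ we have $u_{nq}>u_q$, so that ${\rm Im}\,S_{nq}\ne0$.

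We insert $\psi=\delta(\cos qx+\chi)$ into Eq.~(\ref{stat}), where $\chi\in H^4$ contains only the harmonics $n\ge2$, and divide by $\delta$. At $\delta=0$ the resulting equation is solved by $(\chi,\epsilon,c)=(0,\epsilon_0,c_0)$. Its derivative with respect to $\chi$ is the multiplier $s_k+S_k$, which is invertible on the higher harmonics. On the first harmonic,
\begin{equation*}
\partial_\epsilon(s_q+S_q)=1,\qquad {\rm Im}\,\partial_cS_q=\frac{2c_0^2}{qv_0^2}\neq0 .
\end{equation*}
The implicit function theorem therefore yields a traveling state for all small $\delta\ne0$. This proves the sharpness statement in (i).

If $\epsilon<-(1-q^2)^2-a_q/q^2$, one may instead fix $\epsilon$ and adjust $\bar\psi$, since then $\partial_{\bar\psi}s_q=6\bar\psi\ne0$ where $\sigma_q=0$. For the reference parameters and large boxes this condition reads $-1.5<-0.45$. The threshold is thus also sharp in the $(v_0,\bar\psi)$-plane studied in Ref.~\cite{OGT}.

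\section{Crystalline states}\label{sec:crystal}

In this section $d=1$. We assume that $\sigma_k>0$ for at least one $k$ and impose the nonresonance conditions
\begin{equation}
\sigma_k\ne0\ \text{ for all }k,\qquad a_ks_k\ne a_{k'}s_{k'}\ \text{ whenever }\sigma_k>0>\sigma_{k'} .\label{nonres}
\end{equation}
A violation only involves modes with $s_k<0$. These are finite in number when $\epsilon+3\bar\psi^2$ is bounded, and each mode or pair of modes excludes one value. Hence Eq.~(\ref{nonres}) only removes a discrete set of values of $\epsilon+3\bar\psi^2$.

\subsection{Elimination of the activity}

Since $1-\rho_k=(u_k^2-\beta)/(u_k^2+c^2)$, Eq.~(\ref{norm}) can be solved for $\beta$:
\begin{equation}
\beta(\psi,c)=\frac{\sum_k\omega_ku_k^2|\psi_k|^2}{\sum_k\omega_k|\psi_k|^2},\qquad \omega_k=\frac{1+c^2}{u_k^2+c^2}.
\end{equation}
At $c=\infty$ we set $\omega_k=\rho_k=1$ and $S_k=E_k=a_k/k^2$. Then $\beta$ is positive and continuous for $\psi\in H^2\setminus\{0\}$ and $c\in[0,\infty]$, and it does not change when $\psi$ is rescaled. We define
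\begin{equation}
G(\psi,c)=\mu(\psi)+S\psi\quad\text{with }\beta=\beta(\psi,c),\qquad G(0,c)=0 .
\end{equation}
Its zeros with $\psi\neq0$ have the following meaning.
\begin{itemize}
\item For $c=0$ they are the resting states that fulfill Eq.~(\ref{crit}), at $v_0^2=\beta$.
\item For $0<c<\infty$ they are the traveling states of velocity $c$, at $v_0^2=c^2+\beta$.
\item For $c=\infty$ they are the critical points of $\mathcal F+\frac12\sum_ka_k|\psi_k|^2/k^2$.
\end{itemize}
By Eq.~(\ref{idx}), $\langle\partial_x\psi|G\rangle=0$ for all $\psi$ and $c$. The projection $G_N$ of $G$ onto $X_N$ is therefore a homotopy of orthogonal maps.

\subsection{Bounds on the solutions}

The functions $\psi$, $\partial_x\psi$ and $A\psi$ lie in $X_N$ whenever $\psi$ does. The arguments leading to Eqs.~(\ref{idpsi}) and (\ref{speed}) thus also apply to the zeros of $G_N$, including $c=\infty$. All following bounds are uniform in $N$ and $c$.

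The quartic term in Eq.~(\ref{idpsi}) gives $\langle\psi|G\rangle>0$ for $\|\psi\|\ge M$ with some constant $M$. The same equation then bounds all zeros in $H^2$, and hence pointwise. By Eqs.~(\ref{Sbound}) and (\ref{speed}), $|S_k|\le K$ at nontrivial zeros. The equation $G_N=0$ now yields
\begin{equation}
\|\psi\|_{H^4}\le K\|\psi\|\le KM .\label{H4}
\end{equation}

The nontrivial zeros also stay away from the liquid state. Suppose that $\|\psi\|\to0$ along a sequence of them, where $N$ may vary. By Eq.~(\ref{H4}) there is a subsequence along which $\psi/\|\psi\|$ converges in $H^2$ to some $\chi\ne0$ and $c$ converges in $[0,\infty]$. In the limit, $s_k+S_k=0$ for every $k$ with $\chi_k\neq0$.

If $0<c<\infty$, the imaginary part gives $\rho_k=1$, and the real part then gives $\sigma_k=0$. If $c=\infty$, we obtain $\sigma_k=0$ directly. If $c=0$, all these modes satisfy
\begin{equation*}
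a_ks_k=-\beta,\qquad \sigma_k=(\rho_k-1)a_k/k^2 .
\end{equation*}
By Eq.~(\ref{norm}) for $\chi$, the quantity $\rho_k-1$ either vanishes for one of them or takes both signs. Each case contradicts Eq.~(\ref{nonres}). Hence there is $\delta>0$ such that all nontrivial zeros lie in the shell $\mathcal O=\{\delta<\|\psi\|<M\}$.

\subsection{The global branch}

Let the $n$th harmonic have $\sigma_k>0$, and let $N\ge n$. We compute the degree at $c=\infty$. On the sphere $\|\psi\|=M$ we have $\langle\psi|G_N\rangle>0$. The straight homotopy to the identity has no zero there, so $d_n=0$ on the ball of radius $M$. On a small ball about $\psi=0$, the map is homotopic to its invertible linearization, the multiplier $-\sigma_k$, so $|d_n|=1$ there. Additivity gives
\begin{equation}
|d_n(G_N(\cdot,\infty),\mathcal O)|=1 .\label{deg}
\end{equation}

The zeros of $G_N$ in $\mathcal O\times[0,\infty]$ form a compact set. Suppose that no connected subset of it meets both $c=0$ and $c=\infty$. By Whyburn's separation lemma \cite{Whyburn}, it then splits into two disjoint compact parts, one containing all zeros with $c=0$ and the other all zeros with $c=\infty$. Both parts are translation invariant, because group orbits are connected.

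Consider the degree in an invariant neighborhood of the second part that isolates it from the first. By additivity and homotopy invariance it is locally constant in $c$. It vanishes at $c=0$ and is nonzero at $c=\infty$ by Eq.~(\ref{deg}), which is a contradiction. Hence a compact connected set $\mathcal C_N$ of zeros joins $c=0$ to $c=\infty$.

By Eq.~(\ref{H4}), all $\mathcal C_N$ lie in one compact subset of $(H^2\setminus\{0\})\times[0,\infty]$. A subsequence converges in the Hausdorff metric. Its limit $\mathcal C$ is compact and connected, meets $c=0$ and $c=\infty$, and consists of zeros of $G$.

We can now read off (iii). Since $\mathcal C$ is connected, it contains traveling states of every velocity $c>0$. For the same reason, some of its points with $c=0$ are limits of traveling states, i.e., drift bifurcations. Let $v_c$ be the largest activity on $\mathcal C\cap\{c=0\}$. The function $v_0=(c^2+\beta)^{1/2}$ is continuous and unbounded on $\mathcal C$, so $\mathcal C$ contains a traveling state for every $v_0>v_c$. No small amplitude, simple eigenvalue or transversal crossing has been assumed.

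As an example, take the reference parameters and the period $2\pi$. Then $\sigma_1=1.35-3\bar\psi^2$, and $s_k>0$ for $|k|\ge2$. All assumptions hold for $\bar\psi^2<0.45$, i.e., for $|\bar\psi|$ up to about $0.67$, which is the phase boundary found in Ref.~\cite{OGT}.

By Eq.~(\ref{norm}), $v_0^2$ is the harmonic mean of $u_k^2+c^2$ with weights $|\psi_k|^2$, and so it is at most the arithmetic mean. For integer $k\neq0$ we have $u_k^2-u_1^2\le C_1^2(1-k^2)^2/3$. By Eq.~(\ref{idpsi}), the mean of $(1-k^2)^2$ is at most $-r\le1.5$. Since $v_\Omega=u_1=0.15$, the entire branch obeys
\begin{equation}
0.0225\le v_0^2-c^2\le0.0275 .
\end{equation}
In particular, $0.15\le v_c<0.166$. This agrees with the onset $v_c\approx0.15$ and the asymptote $c\approx v_0$ obtained numerically in Ref.~\cite{OGT}.

\section{Localized states}\label{sec:local}

\subsection{Continuation of passive states}

Let $d=1$ and let $\psi_p\neq0$ solve $\mu(\psi_p)=0$. We assume that it is nondegenerate, i.e., that the kernel of $\mu'(\psi_p)$ is spanned by the translation mode $g=\partial_x\psi_p$. Along the snaking branches of the PFC model \cite{TARG}, this excludes the folds and branch points.

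The domain may be periodic or the infinite line. On the line, $\bar\psi$ is the background density, we require $\epsilon+3\bar\psi^2>0$, and $\psi$ decays at infinity with no constraint on its integral. Averages and sums then become integrals, and $\mu(\psi)=s\psi+3\bar\psi\psi^2+\psi^3$.

We write $\mu(\psi)=\tilde s\psi+\mathcal N(\psi)$, with $\tilde s_k=s_k$ on the line and $\tilde s_k=1+(1-k^2)^2$ on a periodic domain. In both cases $\mathcal N$ is a continuous polynomial from $H^1$ to $L^1$. Also $g\in L^1$, since on the line $\psi_p$ decays exponentially.

Let $c\ge0$ and $0\le\beta\le\eta C_1$ with a small $\eta>0$, and set $R=(\tilde s+S)^{-1}$. Because $E_k\ge0$,
\begin{equation}
|R_k|\le\frac1{\tilde s_k+E_k},\qquad
\left|R_k-\frac1{\tilde s_k}\right|\le\frac1{\tilde s_k}\min\left(2,\frac{|S_k|}{\tilde s_k}\right).\label{R}
\end{equation}
By Eq.~(\ref{Sbound}), $|S_k|\le\eta/D_r+a_k/k^2$. A multiplier $m_k$ maps $L^1$ to $H^1$ with norm at most $K[\sum_k(1+k^2)|m_k|^2]^{1/2}$. Dominated convergence thus shows that $R\to\tilde s^{-1}$ in this norm as $\eta,C_1\to0$, \emph{uniformly in $c$}. It also shows that $R$ is continuous in $(c,\beta)$.

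We now solve
\begin{equation}
\psi+R\,[\mathcal N(\psi)-\tau g]=0,\qquad\langle g|\psi\rangle=0\label{LSred}
\end{equation}
for $(\psi,\tau)\in H^1\times\mathbb R$. For $R=\tilde s^{-1}$ a solution is $(\psi_p,0)$. The derivative there is a compact perturbation of the identity, and its kernel consists of the pairs $(h,\tau)$ with $\mu'(\psi_p)h=\tau g$ and $\langle g|h\rangle=0$. Multiplication by $g$ gives $\tau=0$, and nondegeneracy gives $h=0$.

The implicit function theorem, with $R$ as parameter, therefore applies for small $\eta$ and $C_1$. It gives a solution that is continuous in $(c,\beta)$ and uniformly close to $(\psi_p,0)$. By Eq.~(\ref{R}), $\psi\in H^4$ and $|\psi_k|\le K/(\tilde s_k+E_k)$.

\subsection{Selection of the velocity}

Equation~(\ref{LSred}) means $\mu+S\psi=\tau g$. By Eq.~(\ref{idx}),
\begin{equation}
\tau\langle g|\partial_x\psi\rangle=c\,\Gamma(c,\beta),\qquad \Gamma=\sum_k(1-\rho_k)|\psi_k|^2 .
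\end{equation}
The factor $\langle g|\partial_x\psi\rangle$ is close to $\|g\|^2\ne0$. Every zero of the continuous function $\Gamma$ thus solves Eqs.~(\ref{stat}) and (\ref{norm}).

At $\beta=0$ all $\rho_k<1$, so $\Gamma>0$. At $\beta=\eta C_1$ we use
\begin{equation*}
v_0^2\,\Gamma=\sum_k\rho_k(u_k^2-\beta)|\psi_k|^2 .
\end{equation*}
Modes with $u_k^2>\beta$ have $\rho_k<1$ and hence $E_k<a_k/k^2$. Since $\rho_ku_k^2=a_kE_k$, they contribute at most
\begin{equation*}
KC_1\sum_k(D_r+k^2)\min\left(\frac{a_k}{k^2\tilde s_k^2},\frac1{\tilde s_k}\right).
\end{equation*}
This is $o(C_1)$ by dominated convergence.

All other modes have $\rho_k\ge1$ and contribute nonpositive terms. Choose a compact set of nonzero wavenumbers that carries half of $\|\psi_p\|^2$. For small $\eta$ and $C_1$, the weight of $\psi$ on this set is at least $\|\psi_p\|^2/4$. Moreover, $u_k^2=O(C_1^2)\le\beta/2$ there if $C_1$ is small at fixed $\eta$. These modes contribute at most $-\eta C_1\|\psi_p\|^2/8$. Hence $\Gamma(c,\eta C_1)<0$ for all $c\geq0$, provided first $\eta$ and then $C_1$ is chosen small.

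On every rectangle $[0,c_1]\times[0,\eta C_1]$, the function $\Gamma$ thus has opposite signs on the lower and upper edge. Its zero set therefore contains a connected set joining $c=0$ to $c=c_1$. This proves the first part of (iv). For sufficiently small $C_1$, traveling states of \emph{every} velocity exist in any prescribed $H^1$-neighborhood of $\psi_p$, and they are connected to a resting state that fulfills Eq.~(\ref{crit}).

The result does not restrict the number of peaks, although the admissible $C_1$ depend on $\psi_p$. The melting of wide crystallites at high activity that is reported for $C_1=0.1$ \cite{OGT,Chaos} is therefore an effect of finite $C_1$.

\subsection{Two dimensions}

Consider the plane with $\epsilon+3\bar\psi^2>0$, and a nonzero state $\psi\in H^4$ that travels along $x$ at an activity $v_0\ge1$. Let $(k,\vartheta)$ be polar coordinates in Fourier space and $\xi=c\cos\vartheta$. Equation~(\ref{stat}) holds with
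\begin{equation*}
S_{\mathbf k}=\frac{i\xi}{k}+\frac{v_0^2}{k(u_k+i\xi)}=\frac{v_0^2-\xi^2+iu_k\xi}{k(u_k+i\xi)} .
\end{equation*}
Since $(v_0+|\xi|)/(u_k+|\xi|)\ge1/(1+u_k)$, we have $|S_{\mathbf k}|\ge\big|v_0-|\xi|\big|/(k+a_k)$. Also ${\rm Re}\,S_{\mathbf k}\ge0$, so $|s_k+S_{\mathbf k}|^2\ge s_k^2+|S_{\mathbf k}|^2$.

The angles with $\big|1-|\xi|/v_0\big|\le t$ have measure at most $K\sqrt t$, uniformly in $c$. Indeed, for $t\le\frac12$ this condition confines $|\cos\vartheta|$ to an interval of length at most $4t$, and for $t>\frac12$ the bound is trivial. Summing over dyadic values of $t$ gives
\begin{equation*}
\int\frac{d^2k}{|s_k+S_{\mathbf k}|^2}\le K\int_0^\infty\frac{k\,dk}{s_k^2}\left(\frac{s_k(k+a_k)}{v_0}\right)^{1/2}\le Kv_0^{-1/2}.
\end{equation*}
Now $\psi=-(s+S)^{-1}(W\psi)$ with $W=3\bar\psi\psi+\psi^2$. The Cauchy-Schwarz inequality yields $\max|\psi|\le Kv_0^{-1/4}\|W\|\max|\psi|$, and therefore
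\begin{equation}
\int\left(3\bar\psi\psi+\psi^2\right)^2d^2r\ \ge\ \sqrt{v_0}/K ,
\end{equation}
with $K$ independent of $v_0$ and $c$. The left-hand side is controlled by the $H^1$-norm of $\psi$, which completes (iv). This is consistent with the fold at which the branch of two-dimensional one-peak states turns back in Fig.~5 of Ref.~\cite{OKGT}.

\section{Onset of motion -- global criteria}\label{sec:onset}

We return to the time-dependent problem in a periodic box of dimension $d\le3$.

\subsection{Lyapunov functional}

The field $w=\partial_t\phi=-A\phi-v_0\psi$ measures how far the polarization lags behind its resting value. From Eq.~(\ref{eqphi}),
\begin{align}
\partial_tw&=-Aw-v_0\partial_t\psi,\\
\mathcal F_{\rm eff}'[\psi]&=\mu+v_0^2A^{-1}\psi=\nabla^{-2}\partial_t\psi-v_0A^{-1}w .\label{grad}
\end{align}
We define
\begin{equation}
\mathcal E=\mathcal F_{\rm eff}[\psi]+\tfrac12\langle w|A^{-1}w\rangle ,
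\end{equation}
which is a continuous functional on $Y$. The two preceding equations give
\begin{equation}
\frac{d\mathcal E}{dt}=-\mathcal D^2-2v_0\langle A^{-1}w|\partial_t\psi\rangle,\qquad
\mathcal D^2=\|\partial_t\psi\|_{-1}^2+\|w\|^2 .
\end{equation}
For each mode,
\begin{equation*}
\frac{2v_0}{a_k}|w_k||\partial_t\psi_k|\le\frac{v_0}{u_k}\left(|w_k|^2+\frac{|\partial_t\psi_k|^2}{k^2}\right).
\end{equation*}
Summing over $k$, we obtain
\begin{equation}
\frac{d\mathcal E}{dt}\le-\left(1-\frac{v_0}{v_\Omega}\right)\mathcal D^2 .\label{lyap}
\end{equation}

\subsection{Convergence to rest}

Let $v_0<v_\Omega$. Equation~(\ref{lyap}) bounds $\psi$ in $H^2$ for all times, and Eq.~(\ref{eqP}) then bounds $\mathbf P$ in $H^1$. The orbit is thus precompact. On its limit set $\mathcal E$ is constant and $\mathbf P_\perp=0$, so this set consists of resting states. Let $\psi_*$ be the density of one of them. Then $\mathcal E$ decreases to $\mathcal E_*=\mathcal F_{\rm eff}[\psi_*]$. If this value is reached in finite time, $\mathcal D$ vanishes from then on and the solution converges. We may therefore assume $\mathcal E>\mathcal E_*$.

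The functional $\mathcal F_{\rm eff}$ is a polynomial on $H^2$, and its Hessian is a compact perturbation of an isomorphism $H^2\to H^{-2}$. Hence Eq.~(\ref{LS}) applies. By Eq.~(\ref{grad}), its right-hand side is at most $K\mathcal D$. Furthermore, $\langle w|A^{-1}w\rangle^{1-\theta}\le K\|w\|$, because $\|w\|$ is bounded and $\theta\le\frac12$. As long as $\psi$ is near $\psi_*$, we thus have $(\mathcal E-\mathcal E_*)^{1-\theta}\le K\mathcal D$. With Eq.~(\ref{lyap}) this gives
\begin{equation}
\mathcal D\le-K\frac{d}{dt}(\mathcal E-\mathcal E_*)^\theta .
\end{equation}

Now $\mathcal D$ is the speed of $(\psi,\phi)$ in $H^{-1}\times L^2$. On the compact closure of the orbit, this norm induces the same topology as that of $H^2\times H^2$. The orbit comes arbitrarily close to the resting state at arbitrarily late times. From such a time on, its path length within the neighborhood is at most $K(\mathcal E-\mathcal E_*)^\theta$, which is too short to leave it. The remaining path therefore has finite length, and the solution converges in $Y$.

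Together with section~\ref{sec:liquid}, this proves (i). Below $v_\Omega$ there are no traveling, rotating, oscillating or chaotic states of any amplitude.

\subsection{Instability of resting states}

We linearize Eq.~(\ref{eqphi}) about a nonuniform resting state and eliminate the perturbation of $\phi$. A real $\lambda>0$ is an eigenvalue if the operator
\begin{equation}
T(\lambda)=\mu'(\psi_0)+\lambda(-\nabla^2)^{-1}+v_0^2(A+\lambda)^{-1}
\end{equation}
has a kernel among the zero-mean functions. This operator is self-adjoint with compact resolvent, and its lowest eigenvalue is continuous in $\lambda\geq0$. That eigenvalue is positive for large $\lambda$, since $T(\lambda)$ is bounded below by the multiplier $\epsilon+(1-k^2)^2+\lambda/k^2$.

Translation invariance gives $T(0)\partial_j\psi_0=0$ for $j=1,\dots,d$. Using $a_k\ge C_1D_r$, we find
\begin{align}
\sum_j\langle\partial_j\psi_0|T(\lambda)\partial_j\psi_0\rangle
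&=\lambda\sum_k\left(1-\frac{v_0^2}{u_k^2}\,\frac{a_k}{a_k+\lambda}\right)|\psi_{0,k}|^2\nonumber\\
&\le\lambda\left(\|\psi_0\|^2-\frac{\|\mathbf P_0\|^2}{1+\lambda/(C_1D_r)}\right).
\end{align}
If $\|\mathbf P_0\|>\|\psi_0\|$, the right-hand side vanishes at a positive $\lambda$. There, the lowest eigenvalue of $T$ is not positive. By continuity, the resting state has a real eigenvalue
\begin{equation}
\lambda\ge C_1D_r\left(\frac{\|\mathbf P_0\|^2}{\|\psi_0\|^2}-1\right)>0 .\label{rate}
\end{equation}

\subsection{The onset window}

For a nonuniform resting state, the last term in Eq.~(\ref{idpsi}) is positive. Hence
\begin{equation*}
\sum_kQ(k^2)|\psi_{0,k}|^2<0,\qquad Q(z)=r+(1-z)^2+\frac{v_0^2}{C_1(z+D_r)} .
\end{equation*}
On the other hand,
\begin{equation*}
\|\psi_0\|^2-\|\mathbf P_0\|^2=\sum_km(k^2)|\psi_{0,k}|^2,\qquad m(z)=1-\frac{v_0^2z}{C_1^2(z+D_r)^2}.
\end{equation*}
This difference is therefore negative if $Q(0)>0$ and $m(z)\le Q(z)/Q(0)$ for all $z>0$.

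With $y=z+D_r$ and $\nu=v_0^2/(C_1D_r)$ we have $Q(0)=1+r+\nu$ and $Q(z)-Q(0)=z(z-2-\nu/y)$. Both requirements then follow from
\begin{equation}
\frac{D_r}{C_1}\,\nu\,(1+r+\nu)\ \ge\ \max_{y\ge D_r}\left[(2+D_r-y)y^2+\nu y\right],\label{window}
\end{equation}
whose right-hand side is positive. The left-hand side grows like $\nu^2$ and the right-hand side like $\nu^{3/2}$. We define $v_+$ as the smallest activity from which on Eq.~(\ref{window}) holds. It depends neither on the box nor on the dimension.

For $v_0\ge v_+$, all nonuniform resting states are unstable by Eq.~(\ref{rate}). For $v_0<v_\Omega$, we have $m(k^2)>0$ for all modes. Thus Eq.~(\ref{crit}) can only be met by a nonuniform state in the window $v_\Omega\le v_0<v_+$.

For the reference parameters, $r\ge-1.5$ for all $\bar\psi$, and the left-hand side of Eq.~(\ref{window}) is at least $5\nu(\nu-\frac12)$. The maximum is attained at $y=(5+\sqrt{25+12\nu})/6$, which is also the derivative of the right-hand side with respect to $\nu$. At $v_0=0.25$, i.e., $\nu=1.25$, we have $5\nu(\nu-\frac12)>4.68$, while the right-hand side is below $4.55$. For larger $\nu$ the gap widens, since $10\nu-2.5>y$. All drift bifurcations, for all mean densities and all boxes, therefore lie in
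\begin{equation}
0.1414<v_0<0.25 .\label{num}
\end{equation}
The values between about $0.15$ and $0.17$ found in Refs.~\cite{OGT,Chaos,OKGT} fall into this interval.

\subsection{Generic solutions at high activity}

Let $v_0\ge v_+$ and let the liquid be linearly unstable, e.g., because some $\sigma_k>0$. Then all resting states are unstable. To conclude that solutions avoid them, we use a standard cone argument for the time-one map $\Phi$ on $Y$.

At a resting state, $D\Phi$ is compact and has spectrum outside the unit circle. Split a vector as $h=h_u+h_{cs}$ into its unstable part and the remainder. In adapted norms, $D\Phi$ expands $h_u$ by a factor that exceeds both one and the factor for $h_{cs}$. Hence there is a closed ball about the resting state in which a difference of two points lying in the open cone $\|h_u\|>\|h_{cs}\|$ stays in this cone and grows geometrically. Let $\mathcal W$ be the closed set of points whose iterates all remain in the ball. No two points of $\mathcal W$ differ by a vector in the cone.

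Suppose that the closed set $\Phi^{-n}(\mathcal W)$ had an interior point. The range of $D\Phi^n$ at this point would then miss the cone. However, this range is dense. Indeed, the linearized equation reads $\dot h+\mathcal Mh=B(t)h$ with bounded $B(t):Y\to Z$. Its adjoint has the same form with $(Y,Z)$ replaced by $(Z,Y^*)$. By backward uniqueness, the adjoint of $D\Phi^n$ is injective. Thus $\Phi^{-n}(\mathcal W)$ is nowhere dense.

The interiors of countably many such balls cover all resting states. The initial data whose solutions converge to a resting state therefore lie in a countable union of closed nowhere dense sets. By Baire's theorem, the complement of this union is a dense $G_\delta$ subset of $Y$. This is the meaning of ``generic'' in (ii), whose proof is now complete.

\section{Discussion and conclusions}\label{sec:concl}

We have extended the drift criterion of Ref.~\cite{OGT} from a local condition on one resting state to statements about all solutions of the aPFC model. Below $v_\Omega$, which tends to $2C_1\sqrt{D_r}$ in large boxes, the model has a Lyapunov functional and every solution comes to rest. No larger threshold holds for all temperatures. Above $v_+$, no resting pattern is stable. The window between the two values accounts for the weak dependence of the onset of motion on the state and the mean density that was seen numerically.

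The threshold is set by the relaxation of the polarization alone. The derivation of Eq.~(\ref{lyap}) does not use the form of $\mathcal F$, so the inequality holds for other free energies as well. Note that the decisive wavenumber is $\sqrt{D_r}$ and not the wavenumber $k=1$ of the crystal. For the reference parameters, motion is accordingly possible slightly below the one-mode value $u_1=0.15$.

In one dimension, the criterion also organizes the traveling states. Once it is used to eliminate the activity, drift bifurcations and states of infinite velocity become the two ends of one homotopy. This yields the global branch of traveling crystals and, for small $C_1$, traveling localized states of all velocities. The latter persistence is specific to one dimension, as the bound for the plane shows.

Several questions remain open. At fixed $\epsilon$ and $\bar\psi$, the first moving state may appear above $v_\Omega$, and we do not claim that $v_+$ is optimal. The stability of the traveling states has not been addressed. The result on one-dimensional localized states assumes a nondegenerate passive state and gives no numerical bound on $C_1$. Finally, all results use the linearity of the polarization equation. For $C_2\ne0$, resting asymmetric states are found numerically to drift as soon as the nonlinearity is switched on \cite{FH}. It would be interesting to know whether their velocity remains small below $v_\Omega$.

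\end{document}
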